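\documentclass[a4paper,abstracton]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Crys}{Crys}
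\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\newcommand{\SHom}{\underline{\operatorname{Hom}}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CI}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\Aff}{\mathbb A}
\newcommand{\et}{\text{\'et}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\pD}{{}^{p}\!D}
\newcommand{\rD}{{}^{p/S}\!D}
\newcommand{\pH}{{}^{p}\!H}

\title{A Riemann-Hilbert correspondence for Cartier crystals in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a flat morphism $X\to S$ of finite presentation between quasi-compact and quasi-separated schemes of characteristic $p$, we construct an anti-equivalence between a derived category of Cartier crystals for the relative Frobenius and the bounded derived category of constructible $\ZZ/p\ZZ$-sheaves on $X_{\et}$. The base is arbitrary, and the equivalence commutes with every base change. It matches a fibrewise standard $t$-structure with the relative perverse $t$-structure. If the fibres have affine diagonal, both categories are the derived categories of their hearts. The equivalence also holds for flat morphisms between Noetherian $F$-finite schemes. The main intermediate result is that every constructible complex comes from a globally defined perfect complex with a Frobenius action.
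\end{abstract}

\addsec{Introduction}

In characteristic $p>0$, \'etale sheaves with coefficients in $\ZZ/p\ZZ$ can be described by coherent sheaves with an action of the Frobenius $F$. In one form of this Riemann-Hilbert correspondence, perverse sheaves correspond to Cartier crystals, that is, to coherent sheaves $M$ with a map $F_*M\to M$, taken up to nilpotence. This form has been established for one scheme at a time, under the assumption that the scheme is Noetherian and $F$-finite. In this paper we prove it for flat families over an arbitrary base.

We first recall how the subject developed. On a smooth variety, Emerton and Kisin \cite{EK} described constructible complexes by locally finitely generated unit modules. The abelian category of these modules corresponds to the perverse sheaves of Gabber \cite{Gab}. Blickle and B\"ockle \cite{BB} introduced Cartier crystals, which agree with these modules in the smooth case and remain well behaved on singular schemes. Schedlmeier \cite{Sch} then proved that, on a variety $X$ over a perfect field which embeds into a smooth variety, the bounded derived category of Cartier crystals is anti-equivalent to $D^b_c(X_{\et},\ZZ/p\ZZ)$, and that the standard $t$-structure corresponds to the perverse one. Related results are due to Ohkawa \cite{Ohk}.

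There is also a covariant correspondence, which uses maps $F^*N\to N$. It was proved by B\"ockle and Pink \cite{BP} for Noetherian schemes and by Bhatt and Lurie \cite{BL} in general. Baudin \cite{Bau} combined it with Grothendieck duality to remove the embedding from Schedlmeier's theorem; see also \cite{BBLSZ}. Together with the dualizing complex of Bhatt, Blickle, Schwede and Tucker \cite{BBST}, his result covers all Noetherian $F$-finite schemes with affine diagonal. Mattis and Wei{\ss} \cite{MW1,MW2} described complexes of Cartier and Frobenius modules as objects of lax equalizers, and Ren \cite{Ren} proved the duality in that language, with no condition on the diagonal. Versions for $\ZZ/p^n\ZZ$-coefficients and for Kato's relatively perfect site are given in \cite{BauW} and \cite{BR}.

The absolute Frobenius is not suited to families, because $F_*$ does not commute with base change. For a flat morphism $f\colon X\to S$ we use instead the factorization
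\[
 F_X\colon X\xrightarrow{\ \pi\ }X'=X\times_{S,F_S}S\xrightarrow{\ w\ }X
\]
through the relative Frobenius $\pi$. A \emph{Cartier complex on $X/S$} is a complex $M$ which is perfect relative to $S$, together with a map $\pi_*M\to w^*M$. Maps of this kind appear in the work of Patakfalvi, Schwede and Zhang \cite{PSZ} on $F$-singularities in families, and in \cite{CS}. We obtain the category $D^b_{\crys}(X/S)$ by dividing out the Cartier complexes which are nilpotent on all fibres. On the \'etale side, we call a complex \emph{relatively perverse} if it is perverse on all fibres. This notion is due to Hansen and Scholze \cite{HS}, who treat coefficients whose order is invertible on $S$.

Our construction of the equivalence follows Baudin's plan of dualizing and then taking fixed points. Without a Noetherian hypothesis, however, there is no abelian category of coherent modules to derive, and $F^*$ does not preserve relatively perfect complexes. Section 2 deals with this. We show that on any quasi-compact and quasi-separated scheme, perfect complexes with a Frobenius action, modulo nilpotent ones, are equivalent to constructible complexes. For affine schemes this was observed in \cite{BL}. The global statement needs an extension by zero for perfect complexes, which we obtain from a tensor product of Frobenius twists. Section 3 contains the relative duality. In Section 4 we construct the $t$-structures, and we prove an analogue of Beilinson's theorem \cite{Bei} on the derived category of perverse sheaves by attaching cells.

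The main results are collected in the following theorem.

\begin{theorem*}
Let $f\colon X\to S$ be a flat morphism of finite presentation between quasi-compact and quasi-separated $\FF_p$-schemes.
\begin{enumerate}
\item There is an anti-equivalence
\[
 \Sol\colon D^b_{\crys}(X/S)\longrightarrow D^b_c(X_{\et},\ZZ/p\ZZ).
\]
It commutes with arbitrary base change on $S$, with \'etale pull-back and with proper push-forward.
\item The standard $t$-structures of the fibres define a $t$-structure on the left, and their perverse $t$-structures define one on the right. The functor $\Sol$ exchanges the two.
\item If the fibres of $f$ have affine diagonal, both sides are the bounded derived categories of their hearts.
\end{enumerate}
The anti-equivalence also exists for every flat morphism between Noetherian $F$-finite schemes. In that case \textup{(b)} and \textup{(c)} hold if $S$ is the spectrum of a field.
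\end{theorem*}

\begin{corollary*}
The abelian category $\Crys(X/S)$ of relative Cartier crystals is anti-equivalent to the category $\Perv(X/S)$ of relatively perverse constructible $\ZZ/p\ZZ$-sheaves, compatibly with base change.
\end{corollary*}

For $S$ the spectrum of a perfect field we recover the correspondences of Schedlmeier and Baudin. For $X=S$ we obtain a global form of the contravariant correspondence of \cite{BL}. If $S$ is any perfect scheme, for instance the spectrum of a perfect valuation ring, our objects are ordinary Cartier complexes on a scheme which is in general not Noetherian.

The examples in Subsection \ref{sharp} show that the hypotheses cannot simply be omitted. Parts (a) and (c) fail without flatness, (b) fails for general flat morphisms of $F$-finite schemes, and (c) fails without the condition on the diagonal. A non-flat $S$-scheme is still covered if it embeds into a flat one (Corollary \ref{support}). We do not treat $\ZZ/p^n\ZZ$-coefficients for $n>1$.

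\section*{Notation and conventions}

All schemes are quasi-compact and quasi-separated over $\FF_p$. We put $\Lambda=\ZZ/p\ZZ$ and $D^b_c(X)=D^b_c(X_{\et},\Lambda)$. Derived categories are regarded as stable $\infty$-categories, with mapping complexes $\RHom$. Functors between them are derived, and we omit the letters $L$ and $R$. We write $\SHom$ for the internal Hom of $D_{\qc}(X)$ and $g^\times$ for the right adjoint of $g_*$. The subcategories of perfect and of bounded pseudo-coherent complexes are $\Perf(X)\subset D^b_{\pc}(X)$. A subscript indicates pull-back, as in $M_V$ for $V\to X$ and $M_T$ for $T\to S$.

For exact functors $G$ and $H$ with the same source and target, the pairs $(c,Gc\to Hc)$ form a stable $\infty$-category, the \emph{lax equalizer}. Its mapping complexes are
\begin{equation}\label{leq}
 \fib\bigl(\RHom(c_1,c_2)\longrightarrow\RHom(Gc_1,Hc_2)\bigr),
\end{equation}
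where the arrow is the difference of the two evident maps \cite[Proposition II.1.5]{NS}.

By \emph{approximation} we mean the following standard facts (\cite[Appendix C]{TT}, \cite[\S8 and 11.2.6]{EGA}). Every scheme is a cofiltered limit of schemes of finite type over $\FF_p$, with affine transition maps. Morphisms of finite presentation descend to a finite level, together with the properties flat, \'etale and proper. So do constructible complexes and morphisms between them.

\section{Review of Frobenius complexes and perverse sheaves}

\subsection{Frobenius complexes}

\begin{definition}
A \emph{Frobenius complex} on $X$ is an object $N$ of $D_{\qc}(X)$ with a map $\tau\colon F^*N\to N$. We write $\Fr(X)$ for their lax equalizer. For a stable subcategory $\CC\subset D_{\qc}(X)$, we write $\Fr(\CC)$ for the full subcategory on which $N\in\CC$. We do not require $F^*N\in\CC$.
\end{definition}

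The map $\tau$ acts $p$-linearly on the cohomology sheaves of $N$. For $X=\Spec R$, the category $\Fr(X)$ is the derived category $D(R[F])$ of Frobenius modules \cite{MW2}. Every morphism $u$ of schemes induces adjoint functors $u^*$ and $u_*$ on Frobenius complexes. For $u=F$, the structural maps form a natural transformation $F^*\to\id$ on $\Fr(X)$, which corresponds by adjunction to a transformation $\id\to F_*$. The \emph{perfection} of $N$ is
\[
 N^{\perf}=\varinjlim\,(N\to F_*N\to F^2_*N\to\cdots).
\]
For $N$ bounded below, let $\Fix(N)$ be the fibre of $1-\tau$ on the \'etale site. Its sections over an \'etale $X$-scheme $V$ are
\[
 \fib\bigl(1-\tau\colon R\Gamma(V,N_V)\to R\Gamma(V,N_V)\bigr)=\RHom_{\Fr}(\CO_V,N_V).
\]
If $\tau$ is locally nilpotent on the cohomology of $N$, then $\Fix(N)=0$. Hence $\Fix$ inverts $N\to N^{\perf}$. For $N\in\Fr(\Perf(X))$ it also inverts $F^*N\to N$, since the additive map $n\mapsto1\otimes n$ is inverse to this morphism up to $\tau$.

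A Frobenius module over $R$ is \emph{holonomic} if it is the perfection of one which is finitely presented over $R$.

\begin{theorem}[{\cite[Theorem 1.0.2 and \S\S4.3, 7.4, 12.1]{BL}}]\label{BL}
Let $R$ be an $\FF_p$-algebra. Holonomic Frobenius modules are closed under kernels, cokernels and extensions. The functor $\Fix$ is a $t$-exact equivalence from the category of bounded complexes in $D(R[F])$ with holonomic cohomology to $D^b_c(\Spec R)$.
\end{theorem}

\begin{lemma}\label{fix}
Let $N,N'\in\Fr(D^b_{\pc}(X))$.
\begin{enumerate}
\item $\Fix(N)$ lies in $D^b_c(X)$, and it vanishes if and only if $N^{\perf}=0$. If $H^i(N)_x=0$, then $H^i(\Fix N)_{\bar x}=0$.
\item If $u\colon Y\to X$ is a morphism and $u^*N$ is bounded, then $u^*\Fix(N)\cong\Fix(u^*N)$.
\item $\Fix$ induces an isomorphism $\RHom_{\Fr}(N,N'^{\perf})\cong\RHom(\Fix N,\Fix N')$.
\end{enumerate}
\end{lemma}

\begin{proof}
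By Zariski descent we may assume that $X$ and $Y$ are affine. Represent $N$ by a bounded above complex $P^\bullet$ of finite free modules, and $\tau$ by a map of complexes. Then $P^\bullet$ is a complex of Frobenius modules, so $N^{\perf}$ has holonomic cohomology. Thus (a) follows from Theorem \ref{BL}.

If $P^i$ has rank $r$, then $1-\tau$ is an endomorphism of $\mathbb G_a^r$ whose differential is the identity. It is therefore \'etale and surjective. So $\Fix(P^i)$ is the sheaf represented by its kernel, an \'etale $X$-scheme whose formation commutes with base change. This proves (b).

Perfection is an exact left adjoint to the exact inclusion of the modules with bijective $\tau$. Hence $\RHom_{\Fr}(N,N'^{\perf})=\RHom_{\Fr}(N^{\perf},N'^{\perf})$, and (c) follows from Theorem \ref{BL}.
\end{proof}

\subsection{Perverse sheaves}

Let $X$ be Noetherian with a dualizing complex $K_X$. Define $d(x)$ by the condition that $R\Gamma_x(K_{X,x})$ is concentrated in degree $-d(x)$. For $X$ of finite type over a field we use the usual normalization, for which $d(x)=\dim\overline{\{x\}}$. Gabber \cite{Gab} proved that
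\begin{align*}
 \pD^{\le0}&=\{L\mid H^i(L)_{\bar x}=0\text{ for all $x$ and }i>-d(x)\},\\
 \pD^{\ge0}&=\{L\mid H^i_{\bar x}(\Spec\CO^{\mathrm{sh}}_{X,x},L)=0\text{ for all $x$ and }i<-d(x)\}
\end{align*}
is a $t$-structure on $D^b(X_{\et},\Lambda)$. The next lemma is known \cite{Bau,BBLSZ}. We include the proof because we use it for several choices of $K_X$.

\begin{lemma}\label{perv}
Let $N\in\Fr(D^b_{\coh}(X))$. If $M=\SHom(N,K_X)$ is concentrated in degree $0$, then $\Fix(N)$ is perverse.
\end{lemma}

\begin{proof}
We have $N=\SHom(M,K_X)$, and $K_{X,x}$ has an injective resolution in degrees $\le-d(x)$. So $N_x\in D^{\le-d(x)}$, and $\Fix(N)\in\pD^{\le0}$ by Lemma \ref{fix}(a). By local duality, $R\Gamma_x(N_x)$ is concentrated in degree $-d(x)$. The local cohomology of $\Fix(N)$ at $\bar x$ is the fibre of $1-\tau$ on $R\Gamma_x(N_x)\otimes\CO^{\mathrm{sh}}_{X,x}$, so it lies in $D^{\ge-d(x)}$.
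\end{proof}

\begin{theorem}[{\cite{BBLSZ}, \cite[\S1.3]{Bau}}]\label{affine}
If $g\colon V\to X$ is an affine \'etale morphism of Noetherian $F$-finite schemes, then $g_!\colon D^b_c(V)\to D^b_c(X)$ is exact for the perverse $t$-structures.
\end{theorem}

\section{From perfect complexes to constructible sheaves}

\subsection{Extension by zero}

A coherent Frobenius module is extended by zero by choosing any extension and multiplying it with a high power of the ideal of the boundary \cite{BP}. This destroys perfectness. We replace the power of the ideal by a product of Frobenius twists of a perfect complex.

\begin{proposition}\label{extend}
Let $j\colon U\to X$ be an open immersion of Noetherian schemes and let $N\in\Fr(\Perf(U))$. There is $N'\in\Fr(\Perf(X))$ with $\Fix(N')\cong j_!\Fix(N)$.
\end{proposition}

\begin{proof}
Adding $N[1]$ with the zero structural map does not change $\Fix(N)$. By \cite[5.2.2]{TT} we may therefore assume that $N=E|_U$ for a perfect complex $E$ on $X$.

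Let $\CI$ be the ideal of $Z=X\setminus U$. The sheaf $\CO_X/\CI$ is a filtered colimit of perfect complexes supported on $Z$ \cite[Theorem 6.8]{Rou}. As $\CO_X$ is compact, the map $\CO_X\to\CO_X/\CI$ factors through one of them, say $Q$. Put $I=\fib(\CO_X\to Q)$. Then $I$ is perfect, and $\epsilon\colon I\to\CO_X$ is an isomorphism over $U$ which factors through $\CI$. In particular, the pull-back of $\epsilon$ to any point of $Z$ is zero.

Using $\epsilon$, view $\tau$ as a section over $U$ of
\[
 G=(F^*E)^\vee\otimes I\otimes I\otimes E.
\]
By Deligne's formula $H^0(U,G)=\varinjlim_n\Hom(\CI^n,G)$ \cite[Appendix]{Har}, it extends to a map $\CI^n\to G$ for some $n$. Choose $e\ge1$ with $p^e\ge n$. The map $F^{e*}\epsilon$ factors through $\CI^{[p^e]}\subset\CI^n$. We obtain a map $F^{e*}I\to G$, and hence a composition
\[
 \theta\colon F^{e*}I\otimes F^*E\longrightarrow I\otimes I\otimes E\xrightarrow{\ \epsilon\otimes\id\ }I\otimes E.
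\]
It restricts to $\tau$ on $U$ and vanishes at every point of $Z$. Now put
\[
 J=F^*I\otimes\dots\otimes F^{(e-1)*}I,\qquad N'=J\otimes I\otimes E,
\]
where $J=\CO_X$ if $e=1$. Permuting factors gives $F^*N'\cong J\otimes F^{e*}I\otimes F^*E$. So $\id_J\otimes\theta$ makes $N'$ a Frobenius complex. It restricts to $N$ on $U$, and its structural map vanishes at the points of $Z$. By Lemma \ref{fix}(b), $\Fix(N')$ is the extension of $\Fix(N)$ by zero.
\end{proof}

\subsection{Localization at nilpotent complexes}

\begin{theorem}\label{loc}
Let $\CC$ be a stable subcategory of $D_{\qc}(X)$ with $\Perf(X)\subset\CC\subset D^b_{\pc}(X)$. Then $\Fix$ induces an equivalence
\[
 \CQ=\Fr(\CC)/\ker(\Fix)\overset{\sim}{\longrightarrow}D^b_c(X).
\]
\end{theorem}

\begin{proof}
First let $N\in\Fr(\Perf(X))$. By \eqref{leq}, $N$ is compact in $\Fr(X)$. For $N'\in\Fr(\CC)$, adjunction and Lemma \ref{fix}(c) give
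\[
 h(N'):=\varinjlim_e\RHom_{\Fr}(F^{e*}N,N')\cong\RHom_{\Fr}(N,N'^{\perf})\cong\RHom(\Fix N,\Fix N').
\]
The maps $F^{e*}N\to N$ lie in $\Fr(\CC)$ and become invertible in $\CQ$, and $h$ vanishes on $\ker(\Fix)$. It follows that $h=\RHom_{\CQ}(N,-)$. The resulting natural isomorphism
\begin{equation}\label{ff}
 \RHom_{\CQ}(N,N')\cong\RHom(\Fix N,\Fix N')
\end{equation}
sends $\id_N$ to the identity. By the Yoneda lemma it is the map induced by $\Fix$.

Next we show that $\Fix\colon\Fr(\Perf(X))\to D^b_c(X)$ is essentially surjective. By \eqref{ff} for $\CC=\Perf(X)$, its image is closed under shifts and extensions. So it suffices to consider a constructible sheaf $L$. By approximation and Lemma \ref{fix}(b), we may assume that $X$ is of finite type over $\FF_p$. Then $L$ is an iterated extension of sheaves $j_!L'$ with $j\colon U\to X$ the inclusion of an affine open subset. By Proposition \ref{extend}, we may assume that there is a closed immersion $i\colon X\to\Aff^n_{\FF_p}$. Theorem \ref{BL} gives $i_*L\cong\Fix(N)$ for a coherent Frobenius module $N$ on $\Aff^n_{\FF_p}$. This module is a perfect complex, and $L\cong\Fix(i^*N)$.

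Finally let $N'\in\Fr(\CC)$. Choose $N\in\Fr(\Perf(X))$ and an isomorphism $\Fix N\cong\Fix N'$. By \eqref{ff} it lifts to a morphism in $\CQ$, which is invertible because $\Fix$ is conservative on $\CQ$. So every object of $\CQ$ is represented by a perfect complex, and \eqref{ff} gives full faithfulness.
\end{proof}

\section{From relative Cartier complexes to Frobenius complexes}

In this section $f\colon X\to S$ is a flat morphism, and we are in one of two cases:
\begin{itemize}
\item[(A)] $f$ is of finite presentation;
\item[(B)] $X$ and $S$ are Noetherian and $F$-finite.
\end{itemize}
In case (A) we call every morphism $T\to S$ \emph{admissible}. In case (B) we use this word for finite morphisms and for the maps $\Spec k(s)\to S$. Both cases are stable under admissible base change, and $F_S$ is admissible. Let $\Perf(X/S)$ be the category of pseudo-coherent complexes on $X$ of finite Tor-dimension over $S$. As $f$ is flat,
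\[
 \Perf(X)\subset\Perf(X/S)\subset D^b_{\pc}(X).
\]

\subsection{Relative dualizing complexes}

In case (A), a \emph{chart} is an affine open $U\subset X$ over an affine open $\Spec A\subset S$, together with a closed $A$-immersion $i\colon U\to\Aff^n_A$. A complex $N$ lies in $\Perf(U/S)$ if and only if $i_*N$ is perfect \cite[III 4.4]{SGA6}. If $A$ is Noetherian and $a\colon U\to\Spec A$ is the structural map, then $i^\times\CO[n]\cong a^!\CO$.

\begin{definition}
A \emph{relative dualizing complex} is an object $\omega\in D_{\qc}(X)$ of the following form.
\begin{itemize}
\item[(A)] $X$ is covered by charts on which $\omega\cong i^\times\CO[n]$.
\item[(B)] $\omega\cong\SHom(f^*K_S,K_X)$ for dualizing complexes $K_S$ on $S$ and $K_X$ on $X$.
\end{itemize}
We put $DN=\SHom(N,\omega)$.
\end{definition}

\begin{lemma}\label{reldual}
Let $\omega$ be a relative dualizing complex and let $N\in\Perf(X/S)$.
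\begin{enumerate}
\item $DN$ lies in $\Perf(X/S)$, and $N\to DDN$ is an isomorphism.
\item For admissible $T\to S$, the complex $\omega_T$ is a relative dualizing complex for $X_T/T$, and $(DN)_T\to D(N_T)$ is an isomorphism.
\item For \'etale $V\to X$, the complex $\omega_V$ is a relative dualizing complex for $V/S$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case} (A). In a chart we have $i_*DN\cong(i_*N)^\vee[n]$. So (a) is biduality for perfect complexes. Since $U$ is flat, $i_*$ commutes with base change on $S$. The functor $i_{T*}$ therefore takes the composition
\[
 (DN)_T\longrightarrow\SHom(N_T,\omega_T)\longrightarrow\SHom(N_T,i_T^\times\CO[n])
\]
to the base change map for the dual of a perfect complex. Thus the composition is invertible. The case $N=\CO$ shows $\omega_T\cong i_T^\times\CO[n]$, and (b) follows. By (b) and approximation, (c) reduces to Noetherian $A$. There it follows from $g^!=g^*$ for \'etale $g$.

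\emph{Case} (B). Let $D_X$ and $D_S$ be the dualities given by $K_X$ and $K_S$. Then $DN=D_X(N\otimes f^*K_S)$ lies in $D^b_{\coh}(X)$. For $Q\in D^b_{\coh}(S)$, consider the evaluation maps
\begin{equation}\label{eval}
 f^*Q\otimes DN\longrightarrow D_X\SHom(f^*Q,N\otimes f^*K_S)\longrightarrow D_X(N\otimes f^*D_SQ).
\end{equation}
The first is invertible because $K_X$ has finite injective dimension. The second is invertible because $N$ has finite Tor-dimension over $S$. For coherent sheaves $Q$, the right hand side lies in a range of degrees independent of $Q$. Hence $DN\in\Perf(X/S)$. For $Q=K_S$ we get $f^*K_S\otimes DN\cong D_XN$. This identifies $N\to DDN$ with $N\to D_XD_XN$ and proves (a).

Let $v\colon T\to S$ be finite, with base change $u\colon X_T\to X$. Put
\[
 \omega'=\SHom(f_T^*v^\times K_S,\,u^\times K_X).
\]
Evaluation and the counit of $v^\times$ give a map $\omega_T\to\omega'$. The functor $u_*$ takes the composition $(DN)_T\to\SHom(N_T,\omega_T)\to\SHom(N_T,\omega')$ to \eqref{eval} for $Q=v_*\CO_T$. As before, this gives $\omega_T\cong\omega'$ and (b). The map $\Spec k(s)\to S$ is a localization followed by a closed immersion. The remaining assertions hold because dualizing complexes are stable under localization and \'etale pull-back.
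\end{proof}

\subsection{Relative Cartier complexes}

Factor $F_X=w\circ\pi$ as in the introduction, and let $f'\colon X'\to S$ be the projection. The relative Frobenius $\pi$ is finite, and $\pi_*\CO_X$ lies in $\Perf(X'/S)$. This is clear in the Noetherian case and follows by approximation in case (A). Put $\Phi=\pi^\times w^*$.

\begin{definition}
A \emph{Cartier complex} on $X/S$ is an object $M\in\Perf(X/S)$ with a map $\kappa\colon\pi_*M\to w^*M$, or equivalently with a map $M\to\Phi M$. We write $\Cart(X/S)$ for their lax equalizer and $\RHom_\kappa$ for its mapping complexes. A Cartier complex $\omega$ is \emph{dualizing} if its underlying complex is a relative dualizing complex and $\omega\to\Phi\omega$ is invertible.
\end{definition}

As $X$ and $X'$ are flat over $S$, the functor $\pi_*$ commutes with base change on $S$. It also commutes with \'etale base change on $X$. So Cartier complexes can be pulled back in both situations.

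\begin{example}
If $S$ is perfect, then $w$ is an isomorphism, and $\kappa$ is a map $F_*M\to M$ as in \cite{BB}. If $X=S$, a Cartier complex is a perfect complex with a map $M\to F^*M$. This is a derived form of a $\gamma$-sheaf.
\end{example}

\begin{proposition}\label{exist}
Dualizing Cartier complexes exist. They are stable under admissible base change and \'etale pull-back.
\end{proposition}

\begin{proof}
The map $\omega\to\Phi\omega$ is invertible if and only if $\pi_*\omega\to\SHom(\pi_*\CO_X,w^*\omega)$ is. This condition is stable under \'etale pull-back. It is stable under admissible base change by Lemma \ref{reldual}(b), applied to $\pi_*\CO_X$ on $X'/S$.

By \cite{BBST}, every Noetherian $F$-finite scheme $Y$ has a dualizing complex $K_Y$, with $g^!K_Y\cong K_Z$ for all $g\colon Z\to Y$ of finite type. In particular $F^\times K_Y\cong K_Y$. In case (B), define $\omega$ with these complexes. The isomorphism $\omega_T\cong\omega'$ in the proof of Lemma \ref{reldual}, for $v=F_S$, gives
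\[
 \Phi\omega\cong\pi^\times\SHom(f'^*F_S^\times K_S,w^\times K_X)\cong\SHom(f^*F_S^\times K_S,F_X^\times K_X)\cong\omega.
\]
Suppose in addition that $f$ is of finite type. In a chart, with $q\colon\Aff^n_A\to S$ the projection, we have $K_X\cong i^\times q^*K_S[n]$. Hence $\omega\cong i^\times\SHom(q^*K_S,q^*K_S)[n]\cong i^\times\CO[n]$, and $\omega$ is also dualizing in the sense of (A). The general case (A) follows by approximation and base change.
\end{proof}

From now on we fix a dualizing Cartier complex $\omega$. After a base change or an \'etale pull-back we use the induced one.

\subsection{Duality and the solution functor}

For $N\in\Fr(\Perf(X/S))$, let $\DD N$ be the complex $DN$ with the structural map
\begin{equation}\label{structure}
 \pi_*DN\xrightarrow{\,D\tau\,}\pi_*\SHom(\pi^*w^*N,\omega)=\SHom(w^*N,\pi_*\omega)\xrightarrow{\ \kappa\ }\SHom(w^*N,w^*\omega)\cong w^*DN.
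\end{equation}
The last isomorphism is Lemma \ref{reldual}(b). Note that $\DD\CO_X=\omega$. For $S=\Spec\FF_p$, the next proposition is the duality of \cite{Bau,Ren}.

\begin{proposition}\label{duality}
The functor $\DD\colon\Fr(\Perf(X/S))\to\Cart(X/S)$ is an anti-equivalence. It commutes with admissible base change and \'etale pull-back.
\end{proposition}

\begin{proof}
The adjoint of \eqref{structure} is the composition of $D\tau\colon DN\to DF^*N$ with the natural isomorphism
\begin{equation}\label{phiD}
 DF^*N\cong\SHom(\pi^*w^*N,\pi^\times w^*\omega)=\pi^\times\SHom(w^*N,w^*\omega)\cong\Phi DN.
\end{equation}
For $N\in\Perf(X/S)$ and arbitrary $L\in D_{\qc}(X)$, Lemma \ref{reldual}(a) shows that $D$ induces an isomorphism
\begin{equation}\label{refl}
 \RHom(L,N)\cong\RHom(L,DDN)=\RHom(DN,DL).
\end{equation}
Apply this with $L=N_1$ and with $L=F^*N_1$, for a second Frobenius complex $N_1$. Then \eqref{leq} shows that $\DD$ is fully faithful. Every object of $\Perf(X/S)$ has the form $DN$. By \eqref{phiD} and \eqref{refl}, every map $DN\to\Phi DN$ comes from a map $F^*N\to N$. So $\DD$ is essentially surjective.

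Each arrow in \eqref{structure} commutes with the natural base change maps for $\pi_*$ and $\SHom$. Hence $(DN)_T\to D(N_T)$ is a morphism of Cartier complexes, and it is invertible by Lemma \ref{reldual}(b). The same argument applies to \'etale pull-back.
\end{proof}

\begin{definition}
The \emph{solution complex} of $M\in\Cart(X/S)$ is the \'etale sheaf of complexes
\[
 \Sol(M)\colon V\longmapsto\RHom_\kappa(M_V,\omega_V).
\]
\end{definition}

\begin{corollary}\label{solfix}
There is a natural isomorphism $\Sol\circ\,\DD\cong\Fix$. The functor $\Sol$ takes values in $D^b_c(X)$, and it commutes with admissible base change and \'etale pull-back.
\end{corollary}

\begin{proof}
By Proposition \ref{duality}, $\RHom_{\Fr}(\CO_V,N_V)\cong\RHom_\kappa((\DD N)_V,\omega_V)$ naturally in $V$. The rest follows from Proposition \ref{duality} and Lemma \ref{fix}.
\end{proof}

\subsection{Compatibility with push-forward}

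We use three results for a proper pseudo-coherent morphism $g$ \cite[4.3.3.2, 4.4.3, 4.7.4]{Lip}. The functor $g_*$ preserves pseudo-coherence. On bounded below complexes, $g^\times$ commutes with flat base change. If $g$ is perfect, then $g^\times$ commutes with every Tor-independent base change.

\begin{proposition}\label{proper}
In case \textup{(A)}, let $g\colon Y\to X$ be a proper morphism, with $Y$ flat and of finite presentation over $S$. Then $g_*$ preserves Cartier complexes, $g^\times\omega$ is a dualizing Cartier complex on $Y/S$, and with this choice $\Sol\circ\,g_*\cong g_*\circ\Sol$.
\end{proposition}

\begin{proof}
By approximation, $g$ is pseudo-coherent. So $g_*$ maps $\Perf(Y/S)$ to $\Perf(X/S)$, the Tor-dimension being bounded by the projection formula. Let $g'\colon Y'\to X'$ be the base change of $g$. The isomorphisms $\pi_*g_*=g'_*\pi_*$ and $w^*g_*\cong g'_*w^*$ extend $g_*$ to Cartier complexes.

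We claim that $g^\times\omega$ is a relative dualizing complex whose formation commutes with base change on $S$. By flat base change we may assume that $X$ is a chart with $\omega=i^\times\CO[n]$. The morphism $h=i\circ g$ is proper. It is perfect, being the composition of a section $Y\to\Aff^n_Y$ with the flat morphism $\Aff^n_Y\to\Aff^n_A$. Both $i^\times\CO$ and $h^\times\CO$ thus commute with base change on $S$, and hence so does $g^\times\omega=h^\times\CO[n]$. By approximation we may now assume that $A$ is Noetherian. Then $g^\times\omega$ is the upper shriek of $\CO_S$, which has the required form in every chart.

In particular $w^*g^\times\omega\cong g'^\times w^*\omega$, so $\Phi g^\times\omega\cong g^\times\Phi\omega\cong g^\times\omega$. This makes $g^\times\omega$ a dualizing Cartier complex, and the counit $g_*g^\times\omega\to\omega$ a morphism of Cartier complexes. For $M\in\Cart(Y/S)$, the counit induces a map
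\[
 \RHom_\kappa(M,g^\times\omega)\longrightarrow\RHom_\kappa(g_*M,\omega).
\]
On the two terms of \eqref{leq} it is the adjunction isomorphism for $g$ and for $g'$, so it is invertible. The same holds, naturally, after pull-back to any \'etale $X$-scheme.
\end{proof}

\section{The Riemann-Hilbert correspondence in families}

\subsection{The equivalence of derived categories}

We remain in case (A) or (B).

\begin{definition}
If $S$ is the spectrum of a field, a Cartier complex $M$ is \emph{nilpotent} if the iterated structural map $M\to\Phi^eM$ vanishes for some $e$. In general, $M$ is \emph{nilpotent} if $M_s$ is nilpotent for all $s\in S$. We write $D^b_{\crys}(X/S)$ for the Verdier quotient of $\Cart(X/S)$ by the nilpotent complexes.
\end{definition}

For a module over a perfect field, this is the usual condition $\kappa^e=0$. The next lemma shows in particular that the nilpotent complexes form a thick subcategory.

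\begin{lemma}\label{nil}
A Cartier complex $M$ is nilpotent if and only if $\Sol(M)=0$.
\end{lemma}

\begin{proof}
By Corollary \ref{solfix} we may assume that $S$ is the spectrum of a field. Then $w$ is flat, so \eqref{phiD} holds for all pseudo-coherent complexes. For $M=\DD N$, it identifies $M\to\Phi^eM$ with the dual of $\tau^e\colon F^{e*}N\to N$. By \eqref{refl}, $M$ is nilpotent if and only if $N\to F^e_*N$ vanishes for some $e$.

A sufficiently long composition of maps which vanish on cohomology, between complexes in a fixed bounded range, is zero. So the condition means that $\tau$ is nilpotent on the coherent sheaves $H^i(N)$. This is equivalent to $N^{\perf}=0$, and we conclude by Lemma \ref{fix}(a).
\end{proof}

\begin{theorem}\label{main}
In cases \textup{(A)} and \textup{(B)}, the solution functor is an anti-equivalence
\[
 \Sol\colon D^b_{\crys}(X/S)\longrightarrow D^b_c(X).
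\]
It commutes with admissible base change and \'etale pull-back, and in case \textup{(A)} with proper push-forward.
\end{theorem}

\begin{proof}
By Proposition \ref{duality}, Corollary \ref{solfix} and Lemma \ref{nil}, $\DD$ is an anti-equivalence from $\Fr(\Perf(X/S))/\ker(\Fix)$ to $D^b_{\crys}(X/S)$. Apply Theorem \ref{loc} with $\CC=\Perf(X/S)$. The compatibilities are Corollary \ref{solfix} and Proposition \ref{proper}. Together with Lemma \ref{nil}, they also show that these operations preserve nilpotent complexes.
\end{proof}

It follows that \'etale pull-back and proper push-forward of crystals have right adjoints, which correspond to $g_!$ and $g^*$ on constructible complexes. For open and closed immersions, these adjoints are the counterparts of the functors $Rj_*$ and $i^!$ in \cite{Sch}.

\begin{corollary}\label{support}
In case \textup{(A)}, let $Z\subset X$ be a closed subscheme of finite presentation, not necessarily flat over $S$. The objects of $D^b_{\crys}(X/S)$ which vanish on $X\setminus Z$ form a category anti-equivalent to $D^b_c(Z)$. In particular, this category is independent of the embedding.
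\end{corollary}

\begin{proof}
These objects correspond to the constructible complexes supported on $Z$.
\end{proof}

\subsection{The relative perverse $t$-structure}

Suppose that $S$ is regular of finite dimension. Then $\Perf(X/S)=D^b_{\coh}(X)$, and both $\pi_*$ and $w^*$ are $t$-exact. So $\Cart(X/S)$ has a standard $t$-structure \cite{MW1}. Its heart consists of the coherent sheaves $M$ with a map $\pi_*M\to w^*M$, which we call \emph{Cartier modules} on $X/S$.

Over a field, $\omega$ is a dualizing complex, and we use it to define the perverse $t$-structure. In case (A) it gives $d(x)=\dim\overline{\{x\}}$.

\begin{proposition}\label{field}
Let $S=\Spec k$ for a field $k$. For every $M\in\Cart(X/S)$ we have
\[
 \pH^{-i}(\Sol M)\cong\Sol(H^iM).
\]
In case \textup{(A)}, pull-back along a field extension of $k$ is perverse $t$-exact on $D^b_c(X)$.
\end{proposition}

\begin{proof}
By Lemma \ref{perv} and Corollary \ref{solfix}, $\Sol$ takes Cartier modules to perverse sheaves. Applying it to the canonical filtration of $M$ gives the formula. By Theorem \ref{main}, the perverse truncations therefore preserve $D^b_c(X)$, and every perverse constructible sheaf comes from a Cartier module. A field extension preserves Cartier modules and commutes with $\Sol$.
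\end{proof}

\begin{definition}
Let $D^{\le0}_{\crys}(X/S)$, respectively $D^{\ge0}_{\crys}(X/S)$, consist of those $M$ for which $H^i(M_s)$ is nilpotent for all $s\in S$ and all $i>0$, respectively $i<0$. Let $\rD^{\le0}$ and $\rD^{\ge0}$ consist of those objects of $D^b_c(X)$ whose restrictions to all fibres $X_s$ lie in $\pD^{\le0}$ and $\pD^{\ge0}$. We denote the two intersections by $\Crys(X/S)$ and $\Perv(X/S)$.
\end{definition}

By Proposition \ref{field} and base change,
\begin{equation}\label{exchange}
 \Sol\bigl(D^{\le0}_{\crys}(X/S)\bigr)=\rD^{\ge0}\quad\text{and}\quad\Sol\bigl(D^{\ge0}_{\crys}(X/S)\bigr)=\rD^{\le0}.
\end{equation}
For example, an $S$-flat sheaf with a Cartier structure has a relatively perverse solution complex.

The categories $\rD^{\le0}$ and $\rD^{\ge0}$ make sense for every morphism $f$ of finite presentation, flat or not. By Proposition \ref{field}, they are stable under base change and can be tested on geometric fibres. From now on, $d(x)$ refers to the fibre through $x$.

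In the next two lemmas, $X$ and $S$ are of finite type over $\FF_p$, the scheme $S$ is reduced and non-empty, and $f$ is arbitrary. The symbols $\pD$ and $\pH$ refer to the perverse $t$-structure of the total space over $\FF_p$. Call a non-empty open $U\subset S$ \emph{small} if it is smooth and irreducible and $U\to S$ is affine. Every non-empty open subset contains a small one: take a smooth irreducible affine open which lies in each member of a finite affine cover of $S$ that it meets.

\begin{lemma}\label{generic}
For $K\in D^b_c(X)$ there is a small $U$, of dimension $r$ say, such that all $\pH^i(K_U)[-r]$ are relatively perverse.
\end{lemma}

\begin{proof}
Shrinking $S$, we may assume that it is smooth and irreducible of dimension $r$, and that $f$ is flat. Write $K=\Sol(M)$. By generic flatness we may assume that the Cartier modules $H^iM$ are flat over $S$. Then the complexes $\Sol(H^iM)$ are relatively perverse. In a chart, $\omega[r]=i^\times\CO[n+r]$, so $\omega[r]$ is a dualizing complex of $X$ with the usual normalization over $\FF_p$. By Lemma \ref{perv}, the complexes $\Sol(H^iM)[r]$ are perverse on $X$. They are therefore the perverse cohomology sheaves of $K$.
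\end{proof}

\begin{lemma}\label{vanish}
Let $U$ be small of dimension $r$, and let $j\colon X_U\to X$ be the inclusion. Let $K\in\rD^{\le0}$, and let $L\in\pD^{\ge r}$ be constructible on $X_U$. Then $\Hom(K,j_!L[-1])=0$. If $K_U=0$, then also $\Hom(K,j_!L)=0$.
\end{lemma}

\begin{proof}
As $j_!L$ is supported over $\overline U$, we may assume that $S=\overline U$. By Theorem \ref{affine}, $j_!L\in\pD^{\ge r}$. For $x\in X$ over $s\in S$, the dimension of the closure of $x$ in $X$ is $d(x)+\dim\overline{\{s\}}$. This is at most $d(x)+r$, and at most $d(x)+r-1$ if $s\notin U$. Hence $K\in\pD^{\le r}$, and $K\in\pD^{\le r-1}$ if $K_U=0$.
\end{proof}

\begin{theorem}\label{tstr}
For every morphism $f\colon X\to S$ of finite presentation, $(\rD^{\le0},\rD^{\ge0})$ is a bounded $t$-structure on $D^b_c(X)$. Base change on $S$ is $t$-exact.
\end{theorem}

\begin{proof}
The last assertion was noted above. Boundedness holds because the fibres have bounded dimension. It remains to prove orthogonality and to construct truncation triangles.

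Suppose first that $S$ is of finite type over $\FF_p$. We may assume that $S$ is reduced, and we use Noetherian induction. For a small $U$ of dimension $r$, let $j$ be as above and let $i$ be the inclusion of $X\setminus X_U$.

Let $K\in\rD^{\le0}$ and $L\in\rD^{\ge1}$. Choose $U$ for $L$ as in Lemma \ref{generic}. Then $j^*L\in\pD^{\ge r+1}$, so $\Hom(K,j_!j^*L)=0$ by Lemma \ref{vanish}. By induction, $\Hom(K,i_*i^*L)=\Hom(i^*K,i^*L)=0$. Hence $\Hom(K,L)=0$.

Now let $K$ be arbitrary and choose $U$ for $K$. Let $K_1\to j^*K\to K_2$ be the perverse truncation triangle with $K_1\in\pD^{\le r}$ and $K_2\in\pD^{\ge r+1}$. By Lemma \ref{generic}, $K_1\in\rD^{\le0}$ and $K_2\in\rD^{\ge1}$. By induction there is a triangle $L_1\to i^*K\to L_2$ with $L_1\in\rD^{\le0}$ and $L_2\in\rD^{\ge1}$. The cone $G$ of $j_!K_1\to K$ sits in a triangle
\[
 j_!K_2\longrightarrow G\longrightarrow i_*i^*K\longrightarrow j_!K_2[1].
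\]
By Lemma \ref{vanish}, $\Hom(i_*L_1,j_!K_2[1])=0$. So $i_*L_1\to i_*i^*K$ lifts to $G$. Let $K''$ be the cone of the lift, and let $K'$ be the fibre of $K\to K''$. The triangle $K'\to K\to K''$ restricts to the two chosen triangles. Hence $K'\in\rD^{\le0}$ and $K''\in\rD^{\ge1}$.

For general $S$, every $K$ descends to a model of finite type over $\FF_p$, and a truncation triangle on the model pulls back to one for $K$. Let $\alpha\colon K\to L$ be a morphism with $K\in\rD^{\le0}$ and $L\in\rD^{\ge1}$, and let $K_0\to L_0$ be a model of it. With the relative perverse truncations, the composition
\[
 \tau^{\le0}K_0\longrightarrow K_0\longrightarrow L_0\longrightarrow\tau^{\ge1}L_0
\]
vanishes. Its outer arrows become invertible on $X$, as one checks on the fibres. Hence $\alpha=0$.
\end{proof}

\begin{corollary}\label{hearts}
Assume \textup{(A)}, or \textup{(B)} with $S$ the spectrum of a field. Then $D^{\le0}_{\crys}(X/S)$ and $D^{\ge0}_{\crys}(X/S)$ form a bounded $t$-structure, and $\Sol$ induces an anti-equivalence of abelian categories
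\[
 \Crys(X/S)\longrightarrow\Perv(X/S).
\]
Over a field, $\Crys(X/S)$ is the Serre quotient of the category of Cartier modules by the nilpotent ones.
\end{corollary}

\begin{proof}
Combine \eqref{exchange} with Theorem \ref{tstr} or Proposition \ref{field}. Over a field, a complex is nilpotent if and only if its cohomology modules are, by Lemma \ref{nil} and Proposition \ref{field}. So $H^0$ descends to a functor from $\Crys(X/S)$ to the Serre quotient. The natural maps $M\leftarrow\tau^{\le0}M\to H^0M$ show that it is inverse to the evident functor in the other direction.
\end{proof}

\subsection{The derived category of the heart}

Consider the following condition.
\begin{itemize}
\item[($*$)] Every $K\in\rD^{\le0}$ receives a map from an object of $\Perv(X/S)$ whose cone lies in $\rD^{\le-1}$.
\end{itemize}
It holds if and only if the realization functor $D^b(\Perv(X/S))\to D^b_c(X)$ is an equivalence. Indeed, if the functor is an equivalence, represent $K$ by a complex in degrees $\le0$ and take its term of degree $0$. Conversely, let $\xi\colon A\to B[m]$ be a map with $A,B\in\Perv(X/S)$ and $m\ge1$. Applying ($*$) to the fibre of $\xi$ gives an epimorphism $A'\to A$ which kills $\xi$. This is the criterion of \cite[3.1.16]{BBD}.

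\begin{theorem}\label{beilinson}
Assume \textup{(A)}, or \textup{(B)} with $S$ the spectrum of a field. If the fibres of $f$ have affine diagonal, then
\[
 D^b(\Perv(X/S))\cong D^b_c(X)\quad\text{and}\quad D^b(\Crys(X/S))\cong D^b_{\crys}(X/S).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Corollary \ref{hearts}, it suffices to prove ($*$). In case (B) we shift $\omega$ so that $d\ge0$. Choose $n$ with $d\le n$, and put
\[
 X_m=\{x\in X\mid\omega_x\in D^{\le-m}\}.
\]
As $\omega$ is pseudo-coherent, this condition can be tested on $\omega\otimes k(x)$. So $X_m$ commutes with base change. It is open and quasi-compact: this is clear in the Noetherian case, and it follows in general by approximating the charts. On a fibre, the stalk of the dualizing complex at $x$ lies in $D^{\le-d(x)}$. Therefore
\begin{equation}\label{Xm}
 d(x)\ge m\quad\Longrightarrow\quad x\in X_m.
\end{equation}

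An \emph{$m$-cell} is a complex $g_!\Lambda[m]$, where $g\colon V\to X$ is \'etale, $V$ is affine and $g(V)\subset X_m$. Every $m$-cell lies in $\rD^{\ge0}$. To see this, note that $\Lambda_V[m]=\Sol(\omega_V[-m])$ and $\omega_V[-m]\in D^{\le0}$. So $\Lambda_V[m]\in\rD^{\ge0}$ by \eqref{exchange}. The fibres $V_s$ are affine and $X_s$ has affine diagonal, so $g$ is affine on each fibre. Now apply Theorem \ref{affine}, in case (A) to the geometric fibres.

Let $K\in\rD^{\le0}$. We construct maps $K=C_{-1}\to C_0\to\dots\to C_n$ such that the fibre of $C_{m-1}\to C_m$ is an $m$-cell and
\begin{equation}\label{cells}
 H^{-i}(C_m)|_{X_i}=0\quad\text{for all }i\le m.
\end{equation}
For $m=-1$ this holds because $K\in D^{\le0}$. Suppose that $C_{m-1}$ is given. The constructible sheaf $H^{-m}(C_{m-1})|_{X_m}$ is generated by finitely many sections over affine \'etale $X_m$-schemes. After refining these schemes, the sections lift to classes in hypercohomology. Their disjoint union gives an $m$-cell $E$ and a map $E\to C_{m-1}$ which is surjective on $H^{-m}$ over $X_m$. Let $C_m$ be its cone. Since $E$ is concentrated in degree $-m$, the cohomology in higher degrees is unchanged, and \eqref{cells} holds.

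By \eqref{Xm} and \eqref{cells}, $H^{-i}(C_n)_{\bar x}=0$ whenever $i\le d(x)$. That is, $C_n\in\rD^{\le-1}$. The fibre $A$ of $K\to C_n$ therefore lies in $\rD^{\le0}$. It is an iterated extension of cells, so it also lies in $\rD^{\ge0}$. The map $A\to K$ is as required.
\end{proof}

\subsection{Necessity of the hypotheses}\label{sharp}

\begin{example}
Theorem \ref{main} fails without flatness. Let $S=\Spec\FF_p[t]/(t^2)$ and $X=\Spec\FF_p$. No non-zero complex on $X$ has finite Tor-dimension over $S$, while $D^b_c(X)\ne0$.
\end{example}

\begin{example}
Corollary \ref{hearts} fails in case (B) over a general base. Let $k$ be an algebraically closed, complete non-archimedean field of characteristic $p$, and let $\varpi\in k$ satisfy $0<|\varpi|<1$. Put $S=\Spec k[a,b]$ and $X=\Spec k\langle a,b\rangle$. Both schemes are regular and $F$-finite, $f$ is flat, and $\pi$ is an isomorphism. So we may take $\omega=\CO_X$, and then $d(x)=-\dim\CO_{X_{f(x)},x}$.

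The entire function $\phi=\prod_{m\ge1}(1-\varpi^ma)$ has infinitely many zeros, so it is transcendental over $k(a)$. Let $Z\cong\Spec k\langle a\rangle$ be the curve $b=\phi$. Each closed point $z$ of $Z$ is a whole fibre of $f$, so $d(z)=0$. The generic point $\eta$ of $Z$ lies over the generic point of $S$, so $d(\eta)=-1$.

Suppose that the fibrewise conditions defined a $t$-structure on $D^b_c(X)$. Restriction to the fibres would be $t$-exact. The $0$-th cohomology object of $\Lambda_Z$ would then have stalk $\Lambda$ at every closed point of $Z$ and stalk $0$ at $\eta$. This contradicts constructibility.
\end{example}

\begin{example}
The first equivalence of Theorem \ref{beilinson} fails without flatness. Let $S=\Spec\FF_p[a,b]$ and $X=\Spec\FF_p[a,b/a]$. Then $K=\Lambda[1]$ lies in $\rD^{\le0}$. Let $A\to K$ be as in ($*$). The generic point of the exceptional curve has $d=1$, so $H^{-1}(A)\to\Lambda$ is surjective there. It is then also surjective at the generic point of $X$. But this point is a whole fibre, on which $A$ is concentrated in degree $0$.
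\end{example}

\begin{example}
Theorem \ref{beilinson} fails without the condition on the diagonal, even for smooth $f$. Let $S=\Spec\FF_p[a,b,c]$, let $Y=\Aff^2_S$ with coordinates $x,y$, and let $Z\subset Y$ be given by $ax=b$ and $ay=c$. Then $Z$ is integral and birational to $S$, and it contains the fibre of $Y$ over the origin. Glue two copies $Y_1$, $Y_2$ of $Y$ along $Y\setminus Z$ to obtain $X$. Let $\eta_1,\eta_2$ be the generic points of the two copies of $Z$, and let $j\colon Y_1\to X$ be the inclusion.

Let $A\to j_!\Lambda[2]$ be as in ($*$). Then $H^{-2}(A)\to j_!\Lambda$ is surjective at the generic point of the fibre of $Y_1$ over the origin, and hence at its generization $\eta_1$. The generic fibre of $f$ is a plane with a doubled point $\eta_1,\eta_2$, and $A$ is perverse on it. So on this fibre the local cohomology of $H^{-2}(A)$ at $\bar\eta_1$ and $\bar\eta_2$ vanishes in degrees $0$ and $1$. Both stalks are therefore the group of sections over the common punctured strict henselization. A section with image $1$ at $\bar\eta_1$ thus yields a germ at $\bar\eta_2$ whose image is $1$ on the punctured neighbourhood. This is impossible, since $(j_!\Lambda)_{\bar\eta_2}=0$.
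\end{example}

\end{document}
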